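\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=85pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[Tangent bundles of hypersurface sections and cyclic covers]{Tangent bundles of hypersurface sections and cyclic covers of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 14J60, 14J70, 14N05\\
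Keywords: tangent bundle, normal bundle, pseudo-effectivity, polar curve, cyclic cover}

\begin{abstract}
We prove that a smooth hypersurface section $X$ of degree at least $3$ of an arbitrary projective manifold has non-pseudo-effective tangent bundle, provided that $\dim X\ge 2$.
The same holds for cyclic covers branched along a smooth hypersurface section of degree at least $3$.
No generality assumption is made, and the bound $3$ is sharp.
The first result follows from a relation between the tangent bundle and the normal bundle of a smooth subvariety $X\subset\PP^r$ of dimension at least $2$: unless $X$ is a linear space or a quadric, the twists $T_X\tw{L}$ and $N_{X/\PP^r}\tw{-L-3H}$ are never both pseudo-effective.
We also obtain a vanishing theorem for manifolds with pseudo-effective tangent bundle.
The proofs use curves of critical points of rational maps to a surface, which lift to the projectivizations of both bundles.
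\end{abstract}

\maketitle

\section{Introduction}

All varieties are irreducible and defined over $\CC$.
For a vector bundle $E$ on a smooth projective variety $X$, let $\pi:\PP(E)\to X$ be the bundle of one-dimensional quotients of $E$.
Given an $\RR$-divisor $L$ on $X$, we call the twist $E\tw{L}$ pseudo-effective if the class $c_1(\Oo_{\PP(E)}(1))+\pi^*L$ is pseudo-effective, and we define bigness in the same way.
Pseudo-effectivity of $T_X$ is a weak condition: it holds as soon as one symmetric power $\Sym^mT_X$ with $m>0$ has a nonzero section.
It is correspondingly hard to rule out, especially on uniruled varieties, where $T_X$ has positive degree on a covering family of curves.

For hypersurfaces in projective space the answer is known.
Mallory \cite{Mal21} showed that the tangent bundle of a smooth cubic surface is not big.
H\"oring, Liu, and Shao \cite{HLS22} then proved that for a smooth hypersurface $X\subset\PP^{n+1}$ of degree $d\ge3$ and dimension $n\ge 2$,
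\begin{itemize}
\item[(a)] $H^0(X,\Sym^m(T_X(d-3)))=0$ for all $m>0$,
\item[(b)] $T_X$ is not pseudo-effective.
\end{itemize}
This strengthens the classical absence of vector fields on such hypersurfaces \cite{MM64}.
Shao and Zhong \cite{SZ} studied Fano complete intersections, del Pezzo manifolds and Mukai manifolds, and Fu and Liu \cite{FL} determined the pseudo-effective twists of $T_X$ for rational homogeneous spaces of Picard number one.

These results rely on cohomology computations on the ambient space, or on a good knowledge of the minimal rational curves of $X$.
They leave open whether (a) and (b) hold for hypersurface sections of other manifolds.
A very general section can be handled by a finite projection and semicontinuity, as in \cite[Section~4]{SZ}.
This says nothing about a given smooth section, because symmetric tensors can appear under specialization.
Our first theorem answers the question for every ambient manifold and every smooth section, and it allows any codimension.

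\begin{Thm}\label{section}
Let $Y\subset\PP^r$ be a smooth quasi-projective variety with hyperplane class $H$, and let $X\subsetneq Y$ be a smooth projective subvariety of dimension $n\ge2$.
If $N_{X/Y}\tw{-dH}$ is pseudo-effective for some real number $d\ge3$, then $T_X\tw{(d-3)H}$ is not pseudo-effective.

In particular, if $H$ is a very ample divisor on a projective manifold of dimension at least $3$, then no smooth member of $|dH|$ with $d\ge3$ has pseudo-effective tangent bundle.
\end{Thm}

The same threshold appears for branch divisors.
Shao and Zhong \cite{SZ} showed that a finite cover $X\to Z$ of degree at least $2$ between Fano manifolds of Picard number one has non-big $T_X$, if $Z$ is not a projective space and the varieties of minimal rational tangents of $X$ and $Z$ are not dual defective.
For cyclic covers we need no hypothesis on $Z$ other than its dimension.

\begin{Thm}\label{cover}
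Let $Z$ be a smooth projective variety of dimension $n\ge2$ and $H$ a very ample divisor on $Z$.
Let $k\ge2$ and $e\ge1$ be integers with $ke\ge3$.
Let $f:X\to Z$ be the cyclic cover of degree $k$ determined by $\Oo_Z(eH)$ and a smooth divisor in $|keH|$.
Then $T_X\tw{(ke-e-2)f^*H}$ is not pseudo-effective.
In particular, $T_X$ is not pseudo-effective.
\end{Thm}

The number $3$ cannot be replaced by $2$ in either theorem (Remark~\ref{sharp}).
We derive Theorem~\ref{section} from a statement that involves only an embedding of $X$.
It says that positivity of the normal bundle limits positivity of the tangent bundle.

\begin{Thm}\label{duality}
Let $X\subset\PP^r$ be a smooth projective variety of dimension $n\ge2$ which is neither a linear subspace nor a quadric hypersurface in a linear subspace.
Then there is no $\RR$-divisor $L$ on $X$ for which both
\[
T_X\tw{L}\qquad\text{and}\qquad N_{X/\PP^r}\tw{-L-3H}
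\]
are pseudo-effective.
\end{Thm}

Read in the other direction, this restricts all the embeddings of a manifold with pseudo-effective tangent bundle.
The following consequence applies, for example, whenever $X$ has a nonzero vector field.

\begin{Cor}\label{vanishing}
Let $X$ be a smooth projective variety of dimension $n\ge3$ with pseudo-effective tangent bundle.
Let $A$ be a divisor such that $A-3H$ is nef for some very ample divisor $H$ on $X$.
\begin{enumerate}
\item We have $H^1(X,T_X(-A))=0$.
\item No smooth projective variety contains $X$ as an ample divisor with normal bundle $\Oo_X(A)$.
\end{enumerate}
\end{Cor}

Our method is to produce many curves of negative degree on $\PP(T_X)$.
In \cite{HLS22}, curves on $\PP(T_X)$ are obtained by lifting minimal rational curves.
We lift polar curves instead, that is, curves of critical points of a linear projection $X\dashrightarrow\PP^2$.
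These are classical objects (see \cite{Pie78}), and they do not require $X$ to be uniruled.
Along a polar curve, the twisted $2$-form defining the projection factors into a covector and a conormal vector.
This gives lifts to $\PP(T_X)$ and to $\PP(N_{X/\PP^r})$, and it bounds the sum of their degrees.
The bound is strict when the curve passes through a base point of the projection, and this is what settles the case $d=3$.

Section~2 collects the facts we use, and Section~3 constructs the curves.
We prove Theorem~\ref{duality} in Section~4.
Theorems~\ref{section} and~\ref{cover} and Corollary~\ref{vanishing} are proved in Section~5.
For sections of degree $2$ the answer depends on the ambient manifold, and we do not classify them.

\section{Preliminaries}

A point of $\PP(E)$ over $p$ is a line in $E_p^*$.
If $\nu:C\to X$ is a morphism from a smooth projective curve, then a line subbundle $M\subset\nu^*E^*$ determines a lift $C\to\PP(E)$ on which $\Oo_{\PP(E)}(1)$ has degree $-\deg M$.
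We write $\zeta$ for the tautological class of $\PP(T_X)$ and $\xi$ for that of the projectivized normal bundle.
Pull-backs of divisors from $X$ are denoted by the same letters as the divisors.

\begin{Lem}\label{approximation}
The twist $E\tw{L}$ is pseudo-effective if and only if the numerical class of $L$ is a limit of classes of $\QQ$-divisors $L'$ such that $H^0(X,\Sym^mE\otimes\Oo_X(mL'))\ne0$ for some $m>0$ with $mL'$ integral.
In particular, if $E$ is a subbundle of $F$ and $E\tw{L}$ is pseudo-effective, then so is $F\tw{L}$.
\end{Lem}

\begin{proof}
The condition is sufficient because the pseudo-effective cone is closed.
Conversely, choose a divisor $A$ such that $E\otimes\Oo_X(A)$ is ample.
If $E\tw{L}$ is pseudo-effective, then $E\tw{(1-\varepsilon)L+\varepsilon A}$ is big for $0<\varepsilon<1$.
Bigness is an open condition, so we may take for $L'$ any $\QQ$-divisor close enough to $(1-\varepsilon)L+\varepsilon A$.
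\end{proof}

\begin{Lem}\label{negative}
Let $\alpha$ be a pseudo-effective class on a smooth projective variety.
There are countably many prime divisors such that every irreducible curve $\Gamma$ with $\alpha\cdot\Gamma<0$ lies in one of them.
\end{Lem}

\begin{proof}
Write $\alpha$ as a limit of classes of effective $\QQ$-divisors $D_i$, and take all the components of the $D_i$.
If $\alpha\cdot\Gamma<0$, then $D_i\cdot\Gamma<0$ for large $i$.
\end{proof}

Now let $X\subset\PP^r$ be a smooth projective variety which is not a linear subspace.
A point $z\in\PP(N_{X/\PP^r})$ is a pair $(p,[s])$, where $s$ is a linear form whose hyperplane contains the embedded tangent space of $X$ at $p$.
Choose a linear form $\ell_0$ with $\ell_0(p)\ne0$.
The function $(s/\ell_0)|_X$ has a critical point at $p$, and we denote its Hessian by $q_z$.
It is a quadratic form on $T_pX$, defined up to a scalar.
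As $s$ varies, these Hessians form a vector space $\II_p$, the second fundamental form at $p$.
If $X$ is locally the graph of $(f_1,\ldots,f_c)$ in affine coordinates, then $\II_p$ is spanned by the $\Hess f_j(p)$.

We need the following standard facts.
Statements (1) and (3) follow from the biduality theorem, and (2) follows from the finiteness of the Gauss map.

\begin{Prop}[{\cite[Chapter~1]{GKZ94}, \cite[Section~2]{Ein86}, \cite[Chapter~I]{Zak93}}]\label{classical}
Let $X$ be as above.
\begin{enumerate}
\item For general $z=(p,[s])$, the hyperplane $\{s=0\}$ is tangent to $X$ along a linear subspace through $p$ whose tangent space at $p$ is $\ker q_z$.
\item For general $p$, no nonzero vector lies in the kernel of every form in $\II_p$.
\item If $X$ is a hypersurface, then its Gauss map is birational onto its image.
\end{enumerate}
\end{Prop}

The next lemma is also classical (cf.\ \cite{GH79}). We include the short proof.

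\begin{Lem}\label{one quadric}
Suppose that $n=\dim X\ge2$ and that $\II_p$ is spanned by one nondegenerate form for general $p$.
Then $X$ is a hypersurface in its linear span.
\end{Lem}

\begin{proof}
Near a general point, write $X$ as the graph of $(f_1,\ldots,f_c)$ with $\Hess f_1$ nondegenerate.
Then $\Hess f_j=\lambda_j\Hess f_1$ for holomorphic functions $\lambda_j$, that is, $d(\partial_if_j)=\lambda_j\,d(\partial_if_1)$ for all $i$.
Exterior differentiation gives $d\lambda_j\wedge d(\partial_if_1)=0$.
The $n\ge2$ forms $d(\partial_if_1)$ are independent, so $\lambda_j$ is constant.
Hence $f_j-\lambda_jf_1$ is affine linear for $j=2,\ldots,c$, and $X$ lies in a linear subspace of dimension $n+1$.
\end{proof}

\section{Polar curves}

This section constructs the curves used in all the proofs.
To cover cyclic covers as well, we allow projections to a weighted plane $\PP(1,1,e)$.

Let $Y$ be a smooth variety and $X\subsetneq Y$ a smooth projective subvariety of dimension $n\ge2$.
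Fix a point $p\in X$, a divisor $H$ on $Y$, an integer $e\ge1$, and sections
\[
\ell_0,\ldots,\ell_n\in H^0(Y,\Oo_Y(H)),\qquad s\in H^0(Y,\Oo_Y(eH))
\]
with $\ell_0(p)\ne0$.
Put $u_i=\ell_i/\ell_0$ and $w=s/\ell_0^e$.
We make two assumptions.
\begin{itemize}
\item[(P1)] The functions $u_1,\ldots,u_n$ vanish at $p$ and restrict to local coordinates on $X$.
\item[(P2)] The function $w$ vanishes at $p$, and $du_1,du_2,dw$ are independent in $T_p^*Y$.
\end{itemize}
Let $g=w|_X$ and $g_i=\partial g/\partial u_i$.
These are regular functions on a Zariski neighborhood of $p$ in $X$.
We consider the equations
\begin{equation}\label{polar}
g_3=\cdots=g_n=0,\qquad eg=u_1g_1+u_2g_2.
\end{equation}
Away from $\{u_1=u_2=0\}$, they define the critical points of $[\ell_1:\ell_2:s]:X\dashrightarrow\PP(1,1,e)$.

\begin{Lem}\label{arc}
Suppose that one of the following holds, where $O(3)$ denotes terms of order at least $3$.
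\begin{itemize}
\item[(a)] $e=1$ and $g=u_1u_2+\frac12(u_3^2+\cdots+u_n^2)+O(3)$.
\item[(b)] $e\ge2$ and $g=u_1+\frac12(u_3^2+\cdots+u_n^2)+O(3)$.
\end{itemize}
Then the algebraic set \eqref{polar} has dimension one at $p$.
It has a branch $\tau\mapsto x(\tau)$ with $x(0)=p$ along which $u_2=\tau$ and $u_i=O(\tau^2)$ for $i\ne2$.
\end{Lem}

\begin{proof}
In both cases $g_j=u_j+O(2)$ for $j\ge3$.
So $g_3=\cdots=g_n=0$ is a smooth surface germ with coordinates $u_1,u_2$, on which $u_3,\ldots,u_n$ vanish to order at least $2$.
On this germ, $eg-u_1g_1-u_2g_2$ equals $-u_1u_2+O(3)$ in case (a) and $(e-1)u_1+O(2)$ in case (b).
Its zero set is an ordinary node in the first case and a smooth curve in the second.
In each case we take the branch tangent to $u_1=0$.
\end{proof}

Let $\nu:C\to X$ be the normalization of the irreducible projective curve containing this branch, and let $o\in C$ be the point $\tau=0$.
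Then $\tau$ is a local coordinate on $C$ at $o$.
Put
\[
\kappa=dw-g_1\,du_1-g_2\,du_2.
\]
This is a local section of $\Omega_Y|_X$, and it does not vanish at $p$ by (P2).
Its image in $\Omega_X$ is $\sum_{j\ge3}g_j\,du_j$.
Hence $\kappa$ is a conormal vector of $X$ at every point $x(\tau)$.

\begin{Prop}\label{lift}
In the situation of Lemma~\ref{arc}, the morphism $\nu$ has lifts
\[
\nu_T:C\to\PP(T_X),\qquad \nu_N:C\to\PP(N_{X/Y})
\]
such that $\nu_T(o)=[du_1|_X(p)]$, $\nu_N(o)=[\kappa(p)]$, and
\begin{equation}\label{degree}
\deg\nu_T^*\zeta+\deg\nu_N^*\xi<(e+2)\deg\nu^*H.
\end{equation}
\end{Prop}

\begin{proof}
Regard $\ell_1,\ell_2,s$ as homogeneous functions of degrees $1,1,e$ on the $\CC^*$-bundle over $Y$ associated to $\Oo_Y(-H)$.
Contracting $d\ell_1\wedge d\ell_2\wedge ds$ with the Euler vector field gives a global section
\[
\omega\in H^0\bigl(Y,\Omega_Y^2((e+2)H)\bigr).
\]
In the trivialization given by $\ell_0$, it reads
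\[
\omega=\theta\wedge dw+ew\,du_1\wedge du_2,\qquad\text{where }\theta=u_1\,du_2-u_2\,du_1.
\]
Substituting $dw=\kappa+g_1du_1+g_2du_2$, we obtain the following identity in $\Omega_Y^2|_X$:
\[
\omega=\theta\wedge\kappa+(eg-u_1g_1-u_2g_2)\,du_1\wedge du_2.
\]
Thus $\omega=\theta\wedge\kappa$ at every point $x(\tau)$.

Let $F$ be the kernel of $\Omega_Y^2|_X\to\Omega_X^2$.
There is a natural surjection $F\to\Omega_X\otimes N_{X/Y}^*$, which sends $\alpha\wedge\beta$ to $\alpha|_X\otimes\beta$ when $\beta$ is conormal.
Pull $\omega$ back to $C$ as a section of a vector bundle.
It takes values in $\nu^*F((e+2)H)$ near $o$, and hence on all of $C$.
Its image is a section
\[
\overline\omega\in H^0\bigl(C,\ \nu^*(\Omega_X\otimes N_{X/Y}^*\otimes\Oo_X((e+2)H))\bigr)
\]
which equals $\theta|_X\otimes\kappa$ near $o$.
By Lemma~\ref{arc},
\begin{equation}\label{theta}
\theta|_X=-\tau\,\bigl(du_1+O(\tau)\bigr)\quad\text{at }x(\tau).
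\end{equation}
So $\overline\omega$ is not identically zero, and it vanishes at $o$.

The tensor $\overline\omega$ has rank at most one near $o$, and hence everywhere.
Its two factors at the generic point of $C$ extend to line subbundles $M\subset\nu^*\Omega_X$ and $K\subset\nu^*N_{X/Y}^*$, and $\overline\omega$ is a section of $M\otimes K\otimes\nu^*\Oo_X((e+2)H)$.
Since this section is nonzero and has a zero,
\[
\deg M+\deg K+(e+2)\deg\nu^*H>0.
\]
Let $\nu_T$ and $\nu_N$ be the lifts determined by $M$ and $K$.
The last inequality is \eqref{degree}.
Near $o$, the bundle $K$ is generated by $\kappa$, and $M$ is generated by $du_1+O(\tau)$ because of \eqref{theta}.
This gives the values of the lifts at $o$.
\end{proof}

\section{Tangent and normal bundles}

Here $X\subset\PP^r$ denotes a smooth projective variety of dimension $n\ge2$ which is not a linear subspace, and $N=N_{X/\PP^r}$.
We treat in turn dual defective varieties, the remaining varieties of higher codimension, and hypersurfaces.

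\begin{proof}[{\bf Proof of Theorem~\ref{duality}}]
Suppose that $T_X\tw{L}$ and $N\tw{-L-3H}$ are pseudo-effective.
By Lemmas~\ref{defective} and~\ref{codimension} below, $X$ is a hypersurface of some degree $d\ge2$ in its linear span.
Then $N\cong\Oo_X(d)\oplus\Oo_X(1)^{\oplus(r-n-1)}$, so $\Sym^mN$ is a sum of line bundles $\Oo_X(j)$ with $j\le md$.
By Lemma~\ref{approximation}, the divisor $(d-3)H-L$ is pseudo-effective.
Adding it to $\zeta+L$, we see that $T_X\tw{(d-3)H}$ is pseudo-effective.
Lemma~\ref{hypersurface} now gives $d=2$, which was excluded.
\end{proof}

\begin{Lem}\label{defective}
If $T_X\tw{L}$ and $N\tw{-L-3H}$ are pseudo-effective, then $q_z$ is nondegenerate for general $z\in\PP(N)$.
\end{Lem}

\begin{proof}
Suppose that $q_z$ is degenerate for general $z$.
Let $z=(p,[s])$ be very general and let $0\ne v\in\ker q_z$.
By Proposition~\ref{classical}(1), the line $\Lambda$ through $p$ in the direction $v$ lies in $X$, and $\{s=0\}$ is tangent to $X$ along $\Lambda$.
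The differential of $s$ gives a subbundle $\Oo_\Lambda(-1)\subset N^*|_\Lambda$, and so a lift of $\Lambda$ through $z$ of $\xi$-degree $1$.
Since $z$ is very general, Lemma~\ref{negative} shows that $\xi-L-3H$ has nonnegative degree on this lift.
Therefore
\begin{equation}\label{line}
L\cdot\Lambda\le-2.
\end{equation}
For very general $p$, the points $z$ to which this applies are Zariski dense in the fiber of $\PP(N)$ over $p$.
By Proposition~\ref{classical}(2), their kernels are not all equal to one line.
So a very general point of $X$ lies on two distinct lines satisfying \eqref{line}.

By Lemma~\ref{approximation}, there are a $\QQ$-divisor $L'$ with $\frac12H+L-L'$ ample and a nonzero section $\sigma$ of $\Sym^mT_X\otimes\Oo_X(mL')$ for some $m>0$.
If $\Lambda$ satisfies \eqref{line}, then $L'\cdot\Lambda<-\frac32$.
The bundle $\Sym^mT_X|_\Lambda$ is filtered by divisibility by powers of $T_\Lambda$, with graded pieces
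\[
T_\Lambda^{\otimes j}\otimes\Sym^{m-j}N_{\Lambda/X},\qquad 0\le j\le m.
\]
As $N_{\Lambda/X}\subset\Oo_\Lambda(1)^{\oplus(r-1)}$, every summand of the $j$-th piece has degree at most $m+j$.
After twisting by $mL'$, the pieces with $j\le m/2$ have no nonzero sections.
Hence, at each point $p\in\Lambda$, the element $\sigma(p)\in\Sym^mT_pX$ is divisible by $v^{\lfloor m/2\rfloor+1}$, where $v$ spans $T_p\Lambda$.
At a very general point this holds for two independent vectors $v$.
This forces $\sigma(p)=0$, a contradiction.
\end{proof}

Let $P^\circ\subset\PP(N)$ be the open set where $q_z$ is nondegenerate.
For $z\in P^\circ$ over $p$, let $q_z^{-1}$ be the dual quadratic form on $T_p^*X$.
Define the variety of isotropic covectors
\[
\Ii=\{(z,[\eta])\in P^\circ\times_X\PP(T_X)\ :\ q_z^{-1}(\eta)=0\}.
\]
It is a bundle of smooth quadrics of dimension $n-2$ over $P^\circ$.
It may be reducible when $n=2$, but every component dominates $P^\circ$.

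Take $(z,[\eta])\in\Ii$ with $z=(p,[s])$.
An isotropic covector is part of a hyperbolic pair.
So there is a basis $\eta_1=\eta,\eta_2,\ldots,\eta_n$ of $T_p^*X$ in which the quadratic term of $(s/\ell_0)|_X$ is $\eta_1\eta_2+\frac12(\eta_3^2+\cdots+\eta_n^2)$.
Choose linear forms $\ell_1,\ldots,\ell_n$ vanishing at $p$ with $du_i|_X(p)=\eta_i$.
Then (P1) holds with $Y=\PP^r$ and $e=1$, and (P2) holds because $dw(p)$ is a nonzero conormal vector.
We are in case (a) of Lemma~\ref{arc}, and $\kappa(p)=dw(p)$.
Proposition~\ref{lift} therefore gives lifts with
\begin{equation}\label{pair}
\nu_T(o)=[\eta],\qquad\nu_N(o)=z,\qquad
\deg\nu_T^*(\zeta+L)+\deg\nu_N^*(\xi-L-3H)<0
\end{equation}
for every $\RR$-divisor $L$.

\begin{Lem}\label{codimension}
Suppose that $P^\circ\ne\emptyset$ and that $T_X\tw{L}$ and $N\tw{-L-3H}$ are pseudo-effective.
Then $X$ is a hypersurface in its linear span.
\end{Lem}

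\begin{proof}
Apply Lemma~\ref{negative} to $\zeta+L$ and to $\xi-L-3H$.
We obtain countably many prime divisors $B_i\subset\PP(T_X)$ and $B'_j\subset\PP(N)$.
By \eqref{pair}, every point $(z,[\eta])\in\Ii$ satisfies $[\eta]\in B_i$ for some $i$ or $z\in B_j'$ for some $j$.
A complex variety is not a countable union of proper closed subsets.
So each component of $\Ii$ maps into a single $B_i$ or into a single $B'_j$.
The second alternative is impossible, because the component dominates $\PP(N)$.
Thus the image of $\Ii$ in $\PP(T_X)$ is not dense.

It follows that, for general $p$, the dual quadrics $\{q^{-1}=0\}$ of the nondegenerate forms $q\in\II_p$ all lie in one proper closed subset of $\PP^{n-1}$.
There are then only finitely many such quadrics.
Each of them determines $q$ up to a scalar, since $n\ge2$.
The nondegenerate forms are a nonempty open subset of $\II_p$, so $\dim\II_p=1$.
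Lemma~\ref{one quadric} completes the proof.
\end{proof}

For a hypersurface, the points $\nu_T(o)$ fill only a divisor in $\PP(T_X)$.
We show that the curves $\nu_T(C)$ leave this divisor unless $X$ is a quadric.

\begin{Lem}\label{hypersurface}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$, with $n\ge2$.
If $T_X\tw{(d-3)H}$ is pseudo-effective, then $d=2$.
\end{Lem}

\begin{proof}
Here $\PP(N)=X$ and $\xi=dH$.
The set $P^\circ$ is nonempty by Proposition~\ref{classical}(2), and $\Ii$ is a divisor in $\PP(T_X)|_{P^\circ}$.
Let $\Ii_0$ be a component of $\Ii$, and let $[\eta]\in\Ii_0$ be a very general point, lying over $p\in X$.
By \eqref{pair} with $L=(d-3)H$, the curve $\nu_T(C)$ passes through $[\eta]$ and has negative degree with respect to $\zeta+(d-3)H$.
It therefore lies in one of the prime divisors of Lemma~\ref{negative}.
As $[\eta]$ is very general in $\Ii_0$, the only one of these divisors that can contain $[\eta]$ is the closure of $\Ii_0$.
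Hence the covector $\theta|_X$ is isotropic at $x(\tau)$ for all small $\tau$.

The functions $u_1,\ldots,u_n,w$ are affine coordinates on $\PP^{n+1}$, and $X$ is the graph $w=g(u)$ near $p$.
Write $u(\tau)$ for the coordinates of $x(\tau)$, and put
\[
a=g_1(u(\tau)),\qquad b=g_2(u(\tau)),\qquad G=\Hess g(u(\tau)).
\]
Then $a=\tau+O(\tau^2)$, $b(0)=0$, and $G$ is invertible.
By \eqref{polar}, along the branch the gradient of $g$ is $(a,b,0,\ldots,0)$ and $g=au_1+bu_2$.
Differentiating these two relations with respect to $\tau$ gives
\begin{equation}\label{derivative}
Gu'=(a',b',0,\ldots,0),\qquad a'u_1+b'u_2=0.
\end{equation}
So for small $\tau\ne0$, the covector $Gu'$ is a nonzero multiple of $\theta|_X=(-u_2,u_1,0,\ldots,0)$.
Its isotropy for $G^{-1}$ means that $(Gu')\cdot u'=0$, that is,
\[
a'u_1'+b'u_2'=0.
\]
Since $a'\ne0$, comparison with \eqref{derivative} yields $u_1'u_2-u_1u_2'=0$.
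Thus $u_1/u_2$ is constant along the branch, and the constant is $0$ because $u_1=O(\tau^2)$.
Now \eqref{derivative} gives $b'=0$, so $b$ vanishes identically.

The tangent hyperplane of $X$ at $x(\tau)$ is $\{s-a\ell_1-b\ell_2=0\}=\{s-a\ell_1=0\}$.
Hence the Gauss map $\gamma$ sends $\nu(C)$ onto a line.
By Proposition~\ref{classical}(3), and because $p$ is general, $\gamma\circ\nu$ is birational onto this line.
Since $\gamma^*\Oo(1)=\Oo_X(d-1)$, we get $(d-1)\deg\nu^*H=1$.
Therefore $d=2$.
\end{proof}

\begin{Rmk}
Quadrics must be excluded from Theorem~\ref{duality}.
On a smooth quadric $X\subset\PP^{n+1}$, the dual of the second fundamental form is a nonzero section of $\Sym^2T_X\otimes\Oo_X(-2)$, and $N=\Oo_X(2)$.
So both twists are pseudo-effective for $L=-H$.
\end{Rmk}

\section{Hypersurface sections and cyclic covers}

We now prove the remaining statements of the introduction and record two consequences.

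\begin{proof}[{\bf Proof of Theorem~\ref{section}}]
Since $N_{X/Y}$ is a subbundle of $N_{X/\PP^r}$, Lemma~\ref{approximation} shows that $N_{X/\PP^r}\tw{-dH}$ is pseudo-effective.
If $X$ were a linear subspace or a quadric, then $N_{X/\PP^r}$ would be a sum of line bundles $\Oo_X(1)$ and $\Oo_X(2)$.
By Lemma~\ref{approximation} again, $(2-d)H$ would be pseudo-effective, which is false.
So Theorem~\ref{duality} applies with $L=(d-3)H$, and $T_X\tw{(d-3)H}$ is not pseudo-effective.
As $(d-3)H$ is nef, $T_X$ is not pseudo-effective either.
A smooth member $X$ of $|dH|$ on a projective manifold of dimension at least $3$ is connected and has normal bundle $\Oo_X(dH)$, which gives the last assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{cover}}]
Let $Y\to Z$ be the total space of $\Oo_Z(eH)$, and write $H$ also for its pull-back to $Y$.
Let $t\in H^0(Y,\Oo_Y(eH))$ be the tautological section.
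Then $X\subset Y$ is the smooth divisor $t^k=\beta$, where $\beta$ is an equation of the branch divisor.
In particular $N_{X/Y}=\Oo_X(keH)$.

Suppose first that $e=1$, so that $k\ge3$.
The sections of $\Oo_Z(H)$ together with $t$ embed $Y$ in a projective space, as the cone over $Z$ with its vertex removed.
The assertion is then Theorem~\ref{section} with $d=k$.

Suppose now that $e\ge2$.
Let $p\in X$ be a point at which $f$ is \'etale, and let $0\ne\eta\in T_p^*X$.
Choose $\ell_0,\ldots,\ell_n\in H^0(Z,\Oo_Z(H))$ satisfying (P1), with $du_1|_X(p)=\eta$.
Let $R(u)$ be the Taylor polynomial of order $2$ of $(t/\ell_0^e)|_X$ at $p$, and set
\[
s=t+\ell_0^e\Bigl(u_1+\tfrac12(u_3^2+\cdots+u_n^2)-R(u)\Bigr).
\]
This is a global section of $\Oo_Y(eH)$ because $e\ge2$.
The form $dw$ is nonzero on the fiber of $Y\to Z$ through $p$, while $du_1$ and $du_2$ vanish on it, so (P2) holds.
We are in case (b) of Lemma~\ref{arc}.
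By Proposition~\ref{lift}, there is a curve through $[\eta]$ on which $\zeta+(ke-e-2)H$ has negative degree.
The points $[\eta]$ fill a nonempty Zariski open subset of $\PP(T_X)$.
By Lemma~\ref{negative}, this class is not pseudo-effective.

Finally, $k\ge2$ and $ke\ge3$ imply $ke-e-2\ge0$.
So $T_X$ is not pseudo-effective.
\end{proof}

The passage from (1) to (2) in the next proof follows Fujita \cite{Fuj82}.

\begin{proof}[{\bf Proof of Corollary~\ref{vanishing}}]
(1) Embed $X$ in $\PP^r$ by $H$, and let $N$ be the normal bundle.
A nonzero section of $N(-A)$ would make $N\tw{-3H}$ pseudo-effective, because $A-3H$ is nef.
This contradicts Theorem~\ref{section} with $Y=\PP^r$.
Hence $H^0(X,N(-A))=0$, and $H^1(X,T_X(-A))$ injects into $H^1(X,T_{\PP^r}|_X(-A))$.
The Euler sequence gives an exact sequence
\[
H^1(X,\Oo_X(H-A))^{\oplus(r+1)}\to H^1(X,T_{\PP^r}|_X(-A))\to H^2(X,\Oo_X(-A)).
\]
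The divisors $A-H$ and $A$ are ample and $n\ge3$, so the outer terms vanish by Kodaira vanishing.

(2) Suppose that $X$ is an ample divisor in a smooth projective variety $Y$ with normal bundle $\Oo_X(A)$.
Part (1) applies to $jA$ for every $j\ge1$.
Consider the sequence
\[
0\to T_X(-jA)\to T_Y|_X(-jA)\to\Oo_X((1-j)A)\to0.
\]
For $j=1$ it gives $H^0(X,T_Y|_X(-A))\ne0$.
For $j\ge2$ it gives $H^1(X,T_Y|_X(-jA))=0$, by Kodaira vanishing.
So $H^1(Y,T_Y(-(j+1)X))$ surjects onto $H^1(Y,T_Y(-jX))$ for $j\ge2$.
These groups vanish for large $j$, and hence $H^1(Y,T_Y(-2X))=0$.
Every section of $T_Y|_X(-A)$ therefore extends to $Y$, and $H^0(Y,T_Y(-X))\ne0$.

By Wahl's theorem \cite{Wah83}, if $T_Y\otimes\mathcal L^{-1}$ has a nonzero section for an ample line bundle $\mathcal L$ and $\dim Y\ge2$, then $(Y,\mathcal L)$ is a projective space with its hyperplane bundle.
Thus $X\cong\PP^n$ and $\Oo_X(A)\cong\Oo_{\PP^n}(1)$.
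Then $A-3H$ is not nef, a contradiction.
\end{proof}

The second part of the next corollary extends Mallory's result on the cone over a cubic surface \cite{Mal21}.

\begin{Cor}
Let $X$ be as in Theorem~\ref{section} or Theorem~\ref{cover}.
\begin{enumerate}
\item We have $H^0(X,\Sym^mT_X)=0$ for all $m>0$. In particular, the automorphism group of $X$ is discrete.
\item The section ring of a very ample line bundle on $X$ is not a simple module over its ring of differential operators. It is not a direct summand of a polynomial ring over $\CC$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) holds because $T_X$ is not pseudo-effective.
If the section ring is simple over its ring of differential operators, then $T_X$ is big \cite[Theorem~1.2]{Hsi15} (see also \cite{Mal21}).
Every direct summand of a polynomial ring has this simplicity property \cite{Smi95}.
This proves (2).
\end{proof}

\begin{Rmk}\label{sharp}
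A smooth plane cubic shows that $n\ge2$ is needed in Theorems~\ref{section} and~\ref{cover}.
A smooth quadric has big tangent bundle, and a smooth intersection of two quadrics has nonzero sections of $\Sym^2T_X$ \cite{BEHLV}.
Each of them is a quadric section of a smooth variety, and also a double cover branched along a quadric section.
So the bounds $d\ge3$ and $ke\ge3$ are sharp.
In Corollary~\ref{vanishing}(1), neither $n\ge3$ nor $3H$ can be lowered to the next integer: $H^1(\PP^2,T_{\PP^2}(-3))\ne0$, and $H^1(Q,T_Q(-2))\ne0$ for a smooth quadric $Q$ of dimension at least $3$.
\end{Rmk}

These examples suggest a question about the remaining degree.
If $H$ is very ample on a projective manifold $Y$ of dimension at least $3$, and some smooth member of $|2H|$ has big tangent bundle, must $(Y,H)$ be a projective space with its hyperplane class?

\end{document}
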